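\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Monochromatic trees in multicoloured random tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For every fixed $k\ge2$ and every oriented tree $T$ we determine, up to a constant factor, how large a random tournament must be for each of its $k$-edge-colourings to contain a monochromatic copy of $T$. If $T$ has $n$ vertices and its longest directed path has $\ell$ vertices, the answer is $n\ell^{k-2}+\ell^{k-1}(\log\ell)^{1/k}$. This extends a two-colour theorem of Buci\'c, Heberle, Letzter and Sudakov and answers two of their questions. For $k\ge3$ the problem was open even for directed paths. We also determine the oriented and directed Ramsey numbers of every oriented tree up to a constant factor.
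\end{abstract}

\section{Introduction}

For a directed graph $G$ and an oriented tree $T$, write $G\to_k T$ if every colouring of the edges of $G$ with $k$ colours contains a monochromatic copy of $T$. When $G$ is a tournament, that is, an orientation of a complete graph, this relation depends on the structure of $G$ as well as on its order. Chv\'atal \cite{Chv} and Gy\'arf\'as and Lehel \cite{GL} showed that for the directed path on $n$ vertices any tournament of order $(n-1)^k+1$ will do, and that a transitive tournament has to be this large. Buci\'c, Letzter and Sudakov \cite{BLSt} proved that $O_k(n^k)$ vertices suffice for every oriented tree of order $n$.

The \emph{random tournament}, whose edges are oriented independently and uniformly, does much better. Its study in this context was begun by Ben-Eliezer, Krivelevich and Sudakov \cite{BKS}. They found that every tournament on $c_kn^{k-1}(\log n)^{1/k}$ vertices has a $k$-colouring with no monochromatic directed path of order $n$, and they conjectured that for $k=2$ the random tournament attains this bound. Their conjecture was proved in \cite{BLSp}. Buci\'c, Heberle, Letzter and Sudakov \cite{BHLS} then extended it to trees: with high probability, every $2$-colouring of the random tournament on $N$ vertices contains a monochromatic copy of each oriented tree of order at most $cN/\sqrt{\log N}$.

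Two of the questions in \cite{BHLS} ask how far this theorem extends. The first concerns more colours. For $k\ge3$ and directed paths, the known upper bound on the required number of vertices is $O_k(n^{k-1}\sqrt{\log n})$ \cite{BLSp}. For general trees, one can remove $k-2$ colours using the recent near-linear bound for Burr's conjecture of Fan, Lu and Chen \cite{FLC}, and then apply \cite{BHLS}, which gives $O_k(n^{k-1}(\log n)^{k-3/2})$. The second question concerns individual trees. The bound of \cite{BHLS} is sharp for directed paths but not for stars, and it is asked there whether the truth depends only on the order of $T$ and on its longest directed path. For two colours and oriented paths this was shown in \cite{BLSp}.

Our main theorem answers both questions. Let $\ell(T)$ be the number of vertices in a longest directed path of $T$. For an oriented tree $T$ with $n\ge2$ vertices and $\ell(T)=\ell$, put
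\[
\Phi_k(T)=n\ell^{k-2}+\ell^{k-1}(\log\ell)^{1/k}.
\]

\begin{thm}\label{thm:main}
For every $k\ge2$ there are constants $c,C>0$ such that the following hold.
\begin{enumerate}[(i)]
\item With high probability, the random tournament $G$ on $N$ vertices satisfies $G\to_kT$ for every oriented tree $T$ with $C\,\Phi_k(T)\le N$.
\item No tournament $G$ on at most $c\,\Phi_k(T)$ vertices satisfies $G\to_kT$.
\end{enumerate}
\end{thm}

In particular, $O_k(n^{k-1}(\log n)^{1/k})$ vertices suffice for all trees of order $n$, which matches the construction of \cite{BKS}. For $k=2$ the threshold is $n+\ell\sqrt{\log\ell}$, which improves on \cite{BHLS} whenever $\ell=o(n)$. Part (i) holds for every sufficiently pseudorandom tournament (Theorem~\ref{thm:pseudo}). Part (ii) comes from the constructions in \cite{BKS,BLSt}.

The same tools apply to the two classical Ramsey numbers of a tree. The \emph{oriented Ramsey number} $\overrightarrow{r}(T,k)$ is the least $N$ such that $G\to_kT$ for every tournament $G$ of order $N$. The \emph{directed Ramsey number} $\overleftrightarrow{r}(T,k)$ is the least $N$ such that $G\to_kT$ when $G$ is the complete directed graph of order $N$. The bounds proved in \cite{BLSt} are $O_k(n^k)$ and $O_k(n^{k-1})$ respectively, together with $\overrightarrow{r}(T,k)=\Theta_k(n\ell^{k-1})$ for oriented paths. Whether a bound of the last kind holds for all trees was asked there, and again in \cite{BHLS}.

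\begin{thm}\label{thm:ramsey}
For $k\ge2$ and every oriented tree $T$ with $n\ge2$ vertices and $\ell(T)=\ell$,
\[
\overrightarrow{r}(T,k)=\Theta_k(n\ell^{k-1})\qquad\text{and}\qquad\overleftrightarrow{r}(T,k)=\Theta_k(n\ell^{k-2}).
\]
\end{thm}

Finally, Theorem~\ref{thm:main} gives an oriented graph $G$ with $O_k(n^{2k-2}(\log n)^{2/k})$ edges such that $G\to_kT$ for every tree $T$ of order $n$. Letzter and Sudakov \cite{LS} gave a lower bound of the same order for the directed path, with a full proof for $k=2$ and a sketch for $k\ge3$. This supplies the matching upper bound on the $k$-colour oriented size Ramsey number that they anticipated.

\subsection{Organisation of the paper}
Section~\ref{sec:overview} outlines the argument and Section~\ref{sec:pre} collects the prerequisites. In Section~\ref{sec:gradings} we describe the structure of a digraph that misses a directed tree, and in Section~\ref{sec:last} we prove an embedding lemma. These are combined in Section~\ref{sec:many}, which contains the proofs of both theorems.

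Digraphs have no loops or repeated edges, but may contain both $uv$ and $vu$. We write $|G|$ for the number of vertices of $G$. Logarithms have base $2$.

\section{Overview}\label{sec:overview}

The exponent $1/k$ can already be seen in a special case. Suppose that every colour class of a random tournament is acyclic and has no directed path on $n$ vertices. Let $f_i(v)$ be the length of a longest path of colour $i$ starting at $v$. Edges of colour $i$ decrease $f_i$, so $v\mapsto(f_1(v),\dots,f_k(v))$ is an injection into a grid of side $n$. Cut the grid into boxes of side $w\approx(\log N)^{1/k}$, and group these into $O((n/w)^{k-1})$ diagonals in the direction $(1,\dots,1)$. On a diagonal, no edge leads from a lower box to a higher one. A box holds at most $w^k$ vertices, so by pseudorandomness a whole diagonal holds only $O(\log N)$. Hence $N=O(n^{k-1}(\log N)^{1/k})$. Three ingredients are needed to carry this out for trees and for arbitrary colourings.

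\paragraph{Gradings.} In place of $f_i$ we use a function which the edges of colour $i$ decrease, apart from a controlled number of exceptions at each distance. We obtain it from a mixed Nash equilibrium of a game in which each vertex chooses its own height. The equilibrium conditions resemble the defining inequalities of the median orders of Havet and Thomass\'e \cite{HT}. The closest earlier use of a fixed point that we know is by Fan, Lu and Chen \cite{FLC}, who find a fractional absorbing set by Brouwer's theorem and round it randomly.

\paragraph{Simple trees.} If a colour is dense, then at the cost of a constant proportion of the vertices we may replace $T$ by a directed tree which either has at most $\ell$ vertices or has few leaves. This step adapts the splits of \cite{BLSt,BHLS}. For trees with few leaves, a separate extremal argument yields a grading with independent levels, or else a large sparse set. This is why the two terms of $\Phi_k$ add rather than multiply.

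\paragraph{The last colour.} We treat $k-1$ colours one after another, each time passing to a diagonal. In what remains, almost all edges that point up the diagonal have the last colour. We cut the diagonal into groups whose sizes vary slowly and are adapted both to the tree and to the gaps in the diagonal. The tree is then embedded directly, in short paths.

\section{Prerequisites}\label{sec:pre}

A tree is \emph{out-directed} if all its edges point away from a root, \emph{in-directed} if they all point towards it, and \emph{directed} in either case. Its \emph{leaves} are the vertices without children, and each vertex counts as its own descendant. For integers $n\ge\ell\ge2$, let $\cT(n,\ell)$ be the family of oriented trees $T$ with $|T|\le n$ and $\ell(T)\le\ell$. A digraph is \emph{universal} if it contains every member of $\cT(n,\ell)$. A colour is universal if its edges form a universal digraph. All our upper bounds produce a universal colour.

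\begin{defn}
Let $0<\eps\le1$. A digraph is \emph{$(\eps,L)$-pseudorandom} if for any two disjoint sets $A,B$ of size at least $L$ there are at least $\eps|A||B|$ edges from $A$ to $B$.
\end{defn}

This property passes to induced subgraphs. The complete directed graph is $(1,1)$-pseudorandom, and the next lemma is the only fact about random tournaments that we need.

\begin{lem}[{\cite[Lemma 6]{BLSp}}]\label{lem:random}
There is a constant $\sigma\ge1$ such that, with high probability, the random tournament on $N$ vertices is $(1/4,\sigma\log N)$-pseudorandom.
\end{lem}

From now on $L$ is a positive integer. Given a real function $f$ on the vertices, an edge $uv$, directed from $u$ to $v$, is \emph{rising} if $f(u)\le f(v)$. Reversing all edges and replacing $f$ by a constant minus $f$ preserves both the rising edges and pseudorandomness. We may therefore assume in proofs that a given directed tree is out-directed.

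\begin{obs}\label{obs:rising}
Let $G$ be $(\eps,L)$-pseudorandom with $|G|\ge2L$.
\begin{enumerate}[(i)]
\item Every function on $V(G)$ has at least $\eps|G|^2/5$ rising edges.
\item If a spanning subgraph $D$ of $G$ does not contain a directed tree $S$, then at least $\eps|G|^2/5-|S||G|$ edges of $G$ lie outside $D$.
\end{enumerate}
\end{obs}

\begin{proof}
For (i), sort the vertices by the function and count the edges from the lower half to the upper half. For (ii), let $S$ be out-directed. Every non-empty induced subgraph of $D$ has a vertex of out-degree less than $|S|$, as otherwise $S$ embeds greedily. Removing such vertices in turn gives an ordering in which at most $|S||G|$ edges of $D$ rise. Now apply (i).
\end{proof}

The following split is the heavy path decomposition \cite{ST}, with the paths cut into short pieces.

\begin{lem}\label{lem:split}
Let $h\ge1$ be an integer, and let $S$ be an out-directed tree with at most $r$ leaves and $\ell(S)\le\ell$. Then $V(S)$ can be partitioned into directed paths with at most $h$ vertices, called \emph{pieces}, which are arranged in at most $\min\{\ell,\ \ell/h+\log r+1\}$ \emph{generations} as follows. The first generation is a single piece starting at the root. The parent of the first vertex of a piece in generation $j+1$ lies in generation $j$. Each generation has at most $r$ pieces.
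\end{lem}

\begin{proof}
For each vertex with children, mark the edge to one child that has the most leaves among its descendants. The marked edges partition $V(S)$ into directed paths. Cut each of these, from its start, into pieces of $h$ vertices, the last possibly shorter. The generation of a piece is the number of pieces met by the path from the root to its first vertex.

Crossing an unmarked edge at least halves the number of descendant leaves. So a path from the root consists of at most $\log r+1$ initial segments of marked paths, and meets at most $\ell/h+\log r+1$ pieces. It also meets at most $\ell$ pieces. Among the first vertices of the pieces of one generation none is a descendant of another, so there are at most $r$ of them.
\end{proof}

Given a positive integer $r$, call a directed tree in $\cT(n,\ell)$ \emph{simple} if it has at most $\ell$ vertices or at most $r$ leaves. A simple tree has at most $r\ell$ vertices. A digraph is \emph{tame} if there is a simple tree that it does not contain, and a colour is \emph{tame on $U$} if its edges inside $U$ form a tame digraph. Tameness passes to subsets.

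The proof of the next lemma uses the mindegree pairs of Burr \cite{Burr}, and the in-out split and a variant of the core-split from \cite{BHLS}.

\begin{lem}\label{lem:tame}
For integers $k,m\ge1$ and $0<\eta\le1$ there is $p=p(k,m,\eta)\in(0,1]$ such that the following holds whenever $\ell r^m\ge n$. Let $D_1,\dots,D_k$ be digraphs on a common vertex set $U$ with $|U|\ge n/p$, none of them universal. Then there is $U'\subseteq U$ with $|U'|\ge p|U|$ such that each $D_i[U']$ is tame or has at most $\eta|U'|^2$ edges.
\end{lem}

\begin{proof}
First let $k=1$ and $p=\eta^2/(16(m+1))$. Write $D=D_1$ and fix a tree $T\in\cT(n,\ell)$ not contained in $D$. We may assume that $D$ has more than $\eta|U|^2$ edges. By a random bipartition, there are disjoint sets with at least $\eta|U|^2/4$ edges from the first to the second. Repeatedly delete vertices lying in fewer than $\eta|U|/4$ of the remaining such edges. This leaves non-empty sets $A,B$ such that each vertex of $A$ has at least $\eta|U|/4$ out-neighbours in $B$, and each vertex of $B$ has at least $\eta|U|/4$ in-neighbours in $A$.

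Root $T$ anywhere. Let the first part of $T$ be the in-directed tree of all vertices from which the root can be reached. Each remaining component hangs from this part by an edge directed away from it. In each component, take as a new part the out-directed tree of vertices reachable from its top vertex. Continue, alternating between in-directed and out-directed parts. Try to embed the parts from the top down, the in-directed ones in $A$ and the out-directed ones in $B$. Each part after the first is sought among the unused in- or out-neighbours, as appropriate, of the vertex from which it hangs. There are always at least $\eta|U|/4-n\ge\eta|U|/8$ vertices to work in. The attempt fails, so some set $U_1$ of size at least $\eta|U|/8$ contains no copy of some directed tree $T_1\in\cT(n,\ell)$. Assume that $T_1$ is out-directed.

Put $\delta=\eta/(m+1)$ and $W_0=U_1$. For $1\le i\le m$ let $W_i$ consist of the vertices of $W_{i-1}$ with at least $\delta|U_1|$ out-neighbours in $W_{i-1}$. If some $W=W_{i-1}\setminus W_i$ has size at least $|U_1|/(m+1)$, then it spans at most $\delta|U_1||W|\le\eta|W|^2$ edges, and we take $U'=W$. So suppose that $|W_m|\ge|U_1|/(m+1)\ge\delta|U_1|$.

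Put a vertex of $T_1$ in class $0$ if it has at most $\ell$ descendants, and in class $i\in[m]$ if the number of its descendants lies in $(\ell r^{i-1},\ell r^i]$. A component of class $0$ has at most $\ell$ vertices. A component of class $i\ge1$ has at most $r$ leaves, because its leaves have disjoint sets of more than $\ell r^{i-1}$ descendants in $T_1$. So all these components are simple. Try to embed them from the top down, those of class $i$ in $W_i$. The parent of a component of class $i$ has a higher class, so its image lies in $W_{i+1}$ and has at least $\delta|U_1|-n\ge\delta|U_1|/2$ unused out-neighbours in $W_i$. We look for the component among these. Again the attempt fails, which gives a tame set of size at least $\delta|U_1|/2\ge p|U|$.

For $k>1$ let $p'=p(k-1,m,\eta)$. Apply the case $k=1$ to $D_k$ with $\eta p'^2$ in place of $\eta$. Then apply induction to $D_1,\dots,D_{k-1}$ inside the resulting set. This works with $p=p'\cdot p(1,m,\eta p'^2)$.
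\end{proof}

\section{Gradings}\label{sec:gradings}

\begin{defn}
A function $f:V(D)\to\mathbb Z$ is a \emph{$\gamma$-grading} of a digraph $D$ if, for every integer $\rho\ge1$, each set $X$ on which $f$ takes values within $\rho$ consecutive integers spans at most $\gamma\rho|X|$ rising edges. It is \emph{proper} if no edge joins two vertices of the same value.
\end{defn}

\subsection{Directed trees}

\begin{lem}\label{lem:grading}
Let $\ell\ge1$ be an integer and $\gamma\ge1$. Let $S$ be a directed tree with $\ell(S)\le\ell$ and $|S|\le\gamma\ell$, and suppose that $D$ does not contain $S$. Then there is a set $U$ of at least $|D|/2$ vertices such that $D[U]$ has a $4\gamma$-grading with values in $[0,2\ell)$. If $\gamma=1$, there is also a set of at least $|D|/18$ vertices with a proper $4$-grading with values in $[0,2\ell)$.
\end{lem}

\begin{proof}
Let $S$ be out-directed. Consider the game whose players are the vertices of $D$. Each player chooses a height in $\{0,1,\dots,2\ell\}$. The payoff of a vertex at height $x$ is the number of its out-neighbours at heights less than $x$, minus $\gamma x$. By Nash's theorem \cite{Nash}, there are probability distributions $\lambda_u$ on the heights such that, when the players choose independently according to them, every height in the support of $\lambda_u$ maximises the expected payoff of $u$.

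Write $\mu_u=\sum_{v\in N^+(u)}\lambda_v$. The expected payoff of $u$ at height $x$ is $\mu_u([0,x))-\gamma x$. So if $\lambda_u(x)>0$ then, for integers $y$,
\begin{align}
\mu_u([y,x))&\ge\gamma(x-y)\qquad\text{if }0\le y\le x,\label{eq:down}\\
\mu_u([x,y))&\le\gamma(y-x)\qquad\text{if }x\le y\le2\ell.\label{eq:up}
\end{align}

We claim that $\lambda_u(2\ell)=0$ for every $u$. Suppose not, and map the root of $S$ to a vertex $u_1$ with $\lambda_{u_1}(2\ell)>0$, giving it the label $2\ell$. Embed the other vertices one at a time, parents before children. If the parent is mapped to $u$ and has label $x$, choose the largest $y<x$ for which $u$ has an unused out-neighbour $v$ with $\lambda_v(y)>0$. Map the child to $v$ and give it the label $y$.

As $D$ does not contain $S$, at some point no such $y$ exists. Let $u_1,\dots,u_j$ be the image of the path from the root to the current parent, so that $j<\ell$. Let $2\ell=x_1>\dots>x_j$ be the labels, and put $x_{j+1}=-1$. Let $\nu$ be the sum of $\lambda_v$ over all used vertices $v$. For each $i\le j$, every out-neighbour of $u_i$ that gives positive probability to the open interval $(x_{i+1},x_i)$ is used. Hence \eqref{eq:down} gives $\nu((x_{i+1},x_i))\ge\gamma(x_i-x_{i+1}-1)$. These intervals are disjoint, so the number of used vertices is at least
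\[
\gamma\sum_{i=1}^j(x_i-x_{i+1}-1)=\gamma(2\ell+1-j)>\gamma\ell\ge|S|.
\]
This contradiction proves the claim. It follows that \eqref{eq:up} holds for all $y\ge x$.

Now choose the values $f(u)$ independently according to the distributions $\lambda_u$. Condition on $f(u)=x$, and let $Z_\rho$ count the out-neighbours $v$ of $u$ with $x\le f(v)<x+\rho$. This is a sum of independent indicators with mean at most $\gamma\rho$, so $\mathbb E\,2^{Z_\rho}\le e^{\gamma\rho}$ and $\mathbb P(Z_\rho>4\gamma\rho)\le(e/16)^\rho$. The sum of these bounds over $\rho\ge1$ is less than $1/2$. Hence, for some $f$, at least half of the vertices satisfy $Z_\rho\le4\gamma\rho$ for all $\rho$. They form the required set $U$.

If $\gamma=1$, each level $X$ of $f$ in $U$ spans at most $4|X|$ edges. By Tur\'an's theorem it has an independent subset of size at least $|X|/9$. Take the union of these subsets.
\end{proof}

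\subsection{Trees with few leaves}

For a tree with $r$ leaves, Lemma~\ref{lem:grading} gives a proper grading only on a proportion $\Omega(1/r)$ of the vertices. The next lemma avoids this loss, unless the digraph has a large sparse set.

\begin{lem}\label{lem:leaves}
Let $1\le r\le\ell$ be integers and $\tau=2304r^4$. Let $S$ be a directed tree with at most $r$ leaves and $\ell(S)\le\ell$, and suppose that $D$ does not contain $S$. Then one of the following holds.
\begin{enumerate}[(a)]
\item Some induced subgraph on at least $|D|/36$ vertices has a proper $(\tau+4)$-grading with values in $[0,20\ell)$.
\item There is a set $Y$ of at least $|D|/(24r)$ vertices such that every $X\subseteq Y$ spans at most $\tau\ell|X|$ edges.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S$ be out-directed and suppose that (b) fails. Put $h=\ceil{\ell/r}$, $q=2r$, $\eta=1/(24r)$ and $\theta=\eta^2/4$, so that $\theta\tau=r^2$. By Lemma~\ref{lem:split}, $S$ splits into at most $q$ generations, each consisting of at most $r$ pieces with at most $h$ vertices.

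We construct sets $V(D)=V_0\supseteq V_1\supseteq\dots\supseteq V_q$. Given $V_{j-1}$, consider $r$-tuples $(Z^1,\dots,Z^r)$ of disjoint subsets of $V_{j-1}$. A tuple \emph{serves} $u\in V_{j-1}$ if every $D[Z^a]$ contains a directed path on $h$ vertices that starts at an out-neighbour of $u$. Choose a tuple maximising $\eta|A|-|Z|$, where $A$ is the set of served vertices and $Z=\bigcup_aZ^a$. Comparison with the tuple of empty sets shows that $|Z|\le\eta|D|$. Put
\[
Z_j=Z,\qquad V_j=A\setminus Z,\qquad R=V_{j-1}\setminus(A\cup Z).
\]
Take a maximal family of vertex-disjoint directed paths on $2h$ vertices in $D[R]$, and let $H$ be the union of their first halves. Let $R^*$ be the set of vertices of $R$ with at least $h\tau$ out-neighbours in $H\cup V_j$.

We claim that $|R^*|\le\eta|D|$. Call the paths of the family and the single vertices of $V_j$ \emph{units}. They are disjoint from each other and from $Z$. Independently for each unit, add it to $Z^a$ with probability $\theta/r$ for each $a$, and leave it alone with probability $1-\theta$. Vertices that were served remain served.

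Each $u\in R^*$ has out-neighbours in $H\cup V_j$ in at least $\tau$ different units. If one of these units is added to $Z^a$, then the new $Z^a$ contains a path on $h$ vertices starting at an out-neighbour of $u$. This is clear if the unit is a path. If it is a vertex $v\in V_j$, use $v$ followed by the first $h-1$ vertices of the path in the old $Z^a$ that serves $v$. So $u$ remains unserved with probability at most $r(1-\theta/r)^\tau\le re^{-r}<1/2$. The expected increase of $\eta|A|-|Z|$ is therefore at least $\eta|R^*|/2-\theta|D|$. By maximality it is not positive, which proves the claim.

Every vertex of $H\setminus R^*$ has fewer than $h\tau\le\ell\tau$ out-neighbours in $H$. Since (b) fails, $|H\setminus R^*|<\eta|D|$. Thus $|H|<2\eta|D|$, and the family covers fewer than $4\eta|D|$ vertices. Obtain $X_j$ from $R$ by deleting $R^*$ and the vertices of the family. Then:
\begin{itemize}
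\item $D[X_j]$ has no directed path on $2h$ vertices;
\item every vertex of $X_j$ has fewer than $h\tau$ out-neighbours in $V_j$;
\item all but at most $6\eta|D|$ vertices of $V_{j-1}$ lie in $V_j\cup X_j$.
\end{itemize}

The sets $Z_1,\dots,Z_q$ are disjoint, and every vertex of $Z_{j+1}\subseteq V_j$ is served by the tuple of step $j$. If $V_q$ were non-empty, $Z_q$ would contain a path on $h$ vertices, in which we could embed the first generation of $S$. We could then embed generation $i$ in $Z_{q+1-i}$ for $i=2,3,\dots$, using a different member of the tuple for each of its pieces. Hence $V_q=\emptyset$, and $\sum_j|X_j|\ge(1-6\eta q)|D|=|D|/2$.

Apply Lemma~\ref{lem:grading} to $D[X_j]$ and the directed path on $2h$ vertices. This gives a proper $4$-grading $f_j$, with values in $[0,4h)$, of a set $X_j'\subseteq X_j$ of size at least $|X_j|/18$. Define $f=5h(j-1)+f_j$ on $X_j'$. Then $f$ is proper and its values lie in $[0,10hr)\subseteq[0,20\ell)$.

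Let $X$ be a set on which $f$ takes values within $\rho$ consecutive integers. At most $4\rho|X|$ of its rising edges lie inside the sets $X_j'$. If $\rho\le h$, then $X$ meets only one of these sets. If $\rho>h$, any other rising edge goes from some $X_j'$ into $V_j$, and there are at most $h\tau|X|\le\tau\rho|X|$ such edges. So (a) holds.
\end{proof}

\section{Embedding in the last colour}\label{sec:last}

We first cut an ordered set into groups that are large compared with the gaps inside and between them. The construction is a discrete version of the Whitney decomposition. We say that a function \emph{varies by at most $d$} on a set if any two of its values there differ by at most $d$.

\begin{lem}\label{lem:groups}
Let $\pi:V\to[0,P]$ and $b_1,\dots,b_q\ge1$, where $|V|\ge14(P+\sum_jb_j)$. Then there are disjoint sets $G_1,\dots,G_q\subseteq V$ such that
\begin{enumerate}[(i)]
\item $\pi(u)\le\pi(v)$ whenever $u\in G_j$ and $v\in G_{j+1}$;
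\item $|G_j|\ge b_j$, and the sizes of consecutive sets differ by a factor of at most $12$;
\item $\pi$ varies by at most $2|X|$ on $X$, whenever $X=G_j$ or $X=G_j\cup G_{j+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
List $V$ as $v_1,\dots,v_t$ in non-decreasing order of $\pi$, and place $v_i$ at the integer $i+\floor{\pi(v_i)}$. These positions are distinct and lie in $[1,t+\floor P]$. Call the $\floor P$ unoccupied integers of this range \emph{holes}. An interval of integers in the range is \emph{thin} if more than half of its elements are holes. For an integer $x$ let
\[
\varphi(x)=\max\Big\{0,\ \max_{I\text{ thin}}\big(|I|-\tfrac12\operatorname{dist}(x,I)\big)\Big\}.
\]
Then $|\varphi(x)-\varphi(y)|\le|x-y|/2$.

Select disjoint thin intervals greedily, longest first. Their total size is at most $2P$, and every thin interval meets a selected one that is at least as long. So every $x$ with $\varphi(x)>0$ is at distance less than $3|I|$ from a selected interval $I$. Hence $\varphi$ is positive at no more than $14P$ integers.

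Put $a_j=2\sum_i2^{-|i-j|}b_i$. Then $a_j\ge2b_j$, consecutive terms differ by a factor of at most $2$, and $\sum_ja_j\le6\sum_jb_j$. Starting with $x_1=1$, let $y_j=\max\{a_j,\varphi(x_j)\}$, let $J_j$ be the interval of $\floor{y_j}+1$ integers beginning at $x_j$, and let $x_{j+1}=x_j+|J_j|$. We have $y_j<|J_j|\le3y_j/2$. So $|\varphi(x_{j+1})-\varphi(x_j)|\le3y_j/4$, and therefore $y_j/4\le y_{j+1}\le2y_j$.

If $y_j=\varphi(x_j)$, then $\varphi$ is positive throughout $J_j$. It follows that $\sum_j|J_j|\le9\sum_jb_j+14P\le t$, so all the intervals $J_j$ lie in the range. None of them is thin, since $|J_j|>\varphi(x_j)$. Let $G_j$ be the set of elements placed in $J_j$. Then $y_j/2\le|J_j|/2\le|G_j|\le3y_j/2$, which gives (ii). Property (i) is clear. Property (iii) holds because $\pi$ varies by at most $|J|$ on the elements placed in an interval $J$.
\end{proof}

\begin{lem}\label{lem:embed}
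Let $G$ be an $(\eps,L)$-pseudorandom digraph, some of whose edges are blue. Let $\pi:V(G)\to[0,P]$, let $b\ge L$, and let $h\ge1$ be an integer. Call a set $X$ \emph{compact} if $|X|\ge b$ and $\pi$ varies by at most $|X|$ on $X$. Suppose that every compact set $X$
\begin{enumerate}[(i)]
\item spans at most $\eps|X|^2/120$ rising edges that are not blue, and
\item contains a blue directed path on $h$ vertices.
\end{enumerate}
Let $S$ be a directed tree with $\ell(S)\le\ell$, and put $q=\min\{\ell,\ \ell/h+\log|S|+1\}$. If $|G|\ge K(P+|S|+bq)$, where $K=14\ceil{12/\eps}$, then $G$ contains a blue copy of $S$.
\end{lem}

\begin{proof}
Let $S$ be out-directed and split it by Lemma~\ref{lem:split}. Let $q'\le q$ be the number of generations and $w_j$ the number of vertices in generation $j$. Put $\Lambda=\ceil{12/\eps}$. Apply Lemma~\ref{lem:groups} to $\Lambda\pi$, with $b_j=\Lambda(b+w_j)$, to obtain $G_1,\dots,G_{q'}$. Each union $G_j\cup G_{j+1}$ is compact, and so is each subset of $G_j$ of size at least $2|G_j|/\Lambda$.

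Let $A_{q'}=G_{q'}$. Working backwards, let $A_j$ be the set of vertices of $G_j$ with at least $\eps|G_{j+1}|/4$ blue out-neighbours in $A_{j+1}$. We show inductively that $|A_j|\ge|G_j|/2$. Otherwise $B=G_j\setminus A_j$ has more than $|G_j|/2$ elements. Both $B$ and $A_{j+1}$ have size at least $L$, so there are at least $\eps|B||A_{j+1}|$ edges from $B$ to $A_{j+1}$, all of them rising. Fewer than $\eps|B||G_{j+1}|/4\le\eps|B||A_{j+1}|/2$ of them are blue. So the number that are not blue is at least
\[
\frac\eps8|G_j||G_{j+1}|\ge\frac\eps8\cdot\frac{12}{13^2}\,|G_j\cup G_{j+1}|^2>\frac{\eps}{120}|G_j\cup G_{j+1}|^2,
\]
contradicting (i).

Now embed generation $j$ in $A_j$, one piece at a time. The set $A_1$ is compact, so by (ii) it contains the first piece. When we come to a piece of generation $j+1$, the image of its parent has at least
\[
\eps|G_{j+1}|/4-w_{j+1}\ge2|G_{j+1}|/\Lambda
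\]
unused blue out-neighbours in $A_{j+1}$. These form a compact set, so by (ii) they contain a blue copy of the piece.
\end{proof}

\section{Many colours}\label{sec:many}

\subsection{A first upper bound}

We begin with a bound that is linear in the pseudorandomness parameter. It is tight when $n/\ell$ is large, and it will also dispose of several exceptional cases later. For the induction we allow some edges to be uncoloured.

\begin{prop}\label{prop:crude}
For integers $k,\Lambda\ge1$ and $0<\eps\le1$ there is $C$ such that the following holds whenever $L\ge n/\ell$. Let $G$ be an $(\eps,L)$-pseudorandom digraph on at least $CL\ell^k$ vertices, in which each edge has one of $k$ colours or is uncoloured. Suppose that the uncoloured edges have a $\Lambda L$-grading $g$ with values in $[0,\Lambda\ell)$. Then some colour is universal.
\end{prop}

\begin{proof}
We use induction on $k$, taking $C$ sufficiently large. Suppose that no colour is universal. Apply Lemma~\ref{lem:tame} with $m=1$, $r=L$ and $\eta=\eps/(11k)$, obtaining a set $U$ of size at least $p|G|$. By Observation~\ref{obs:rising}, $U$ spans at least $\eps|U|^2/5$ edges that rise with respect to $g$. At most $\Lambda^2L\ell|U|\le\eps|U|^2/10$ of them are uncoloured. So some colour, say blue, has more than $\eta|U|^2$ edges in $U$. Hence $U$ contains no blue copy of some simple tree $S$, and $|S|\le L\ell$.

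Suppose that $k=1$. Apply Lemma~\ref{lem:embed} to $G[U]$ with $h=1$, $b=\ceil{240\Lambda L/\eps}$ and $\pi=bg$. On a compact set $X$ the values of $g$ lie within at most $|X|/b+1\le2|X|/b$ consecutive integers. So $X$ spans at most $2\Lambda L|X|^2/b\le\eps|X|^2/120$ uncoloured rising edges. Also $P+|S|+bq=O_{\eps,\Lambda}(L\ell)$. Thus $U$ contains a blue $S$, a contradiction.

Suppose that $k>1$. By Lemma~\ref{lem:grading}, on at least half of $U$ the blue edges have a $4L$-grading $f$ with values in $[0,2\ell)$. The difference $f-g$ takes at most $(\Lambda+2)\ell$ values, so it is constant on a set of at least $pCL\ell^{k-1}/(2\Lambda+4)$ vertices. On this set, $g$ is a $(\Lambda+4)L$-grading of the blue and uncoloured edges together. Uncolour the blue edges and apply induction.
\end{proof}

\begin{cor}\label{cor:crude}
For $k\ge2$ and $0<\eps\le1$ there is $C$ such that every $k$-colouring of an $(\eps,L)$-pseudorandom digraph on at least $C(n\ell^{k-2}+L\ell^{k-1})$ vertices has a universal colour.
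\end{cor}

\begin{proof}
Replacing $L$ by $\max\{L,\ceil{n/\ell}\}$, we may assume that $L\ge n/\ell$. Suppose that no colour is universal. By Lemma~\ref{lem:tame}, with the same parameters as above, and Observation~\ref{obs:rising}, some colour is tame on a constant proportion of the vertices. On half of these it has a $4L$-grading with values in $[0,2\ell)$, by Lemma~\ref{lem:grading}. Uncolour its edges and apply Proposition~\ref{prop:crude} with $k-1$ colours.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:ramsey}]
The bound on $\overleftrightarrow r(T,k)$ is Corollary~\ref{cor:crude} with $\eps=L=1$.

For the other bound, consider a $k$-coloured tournament on $N\ge Cn\ell^{k-1}$ vertices with no universal colour, where $C$ is large in terms of $k$. For $j=0,\dots,k$ we find a set $U_j$ of size $\Omega_k(N/\ell^j)$ and $j$ colours, each of which has at most $4(n/\ell)|X|$ edges in every $X\subseteq U_j$. Let $U_0$ be the whole vertex set.

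If $j<k$ then $|U_j|=\Omega_k(Cn)$. Apply Lemma~\ref{lem:tame} to $U_j$ with $m=1$, $r=n$ and $\eta=1/(10k)$. The resulting set $U'$ spans at least $|U'|^2/4$ edges, and at most $4kn|U'|\le|U'|^2/10$ of them have one of the $j$ colours. So another colour is tame on $U'$. Apply Lemma~\ref{lem:grading} to this colour with $\gamma=n/\ell$, and let $U_{j+1}$ be a largest level of the grading.

Finally, $U_k$ has size $\Omega_k(Cn/\ell)$ and spans at most $4k(n/\ell)|U_k|$ edges. This is impossible in a tournament.
\end{proof}

\subsection{The logarithmic factor}

\begin{thm}\label{thm:pseudo}
For $k\ge2$, $0<\eps<1/2$ and $\sigma\ge1$ there is $C$ such that the following holds for all $n\ge\ell\ge2$. If $G$ is an $(\eps,\sigma\log N)$-pseudorandom tournament on $N$ vertices and
\[
N\ge C\big(n\ell^{k-2}+\ell^{k-1}(\log N)^{1/k}\big),
\]
then every $k$-colouring of $G$ has a universal colour.
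\end{thm}

\begin{proof}
Fix a colouring with no universal colour. Implied constants below depend on $k$, $\eps$ and $\sigma$, but not on $C$. We take $C$ large, so $N$ is large too, and $o(\cdot)$ refers to $N\to\infty$. Put $L=\ceil{\sigma\log N}$ and $s=N/\ell^{k-1}$. Let $W$ be the power of $2$ with $L^{1/k}\le W<2L^{1/k}$. By assumption,
\[
s\ell\ge Cn\qquad\text{and}\qquad s=\Omega(CW).
\]
By Corollary~\ref{cor:crude}, $s=O(n/\ell+L)$. As $C$ is large, this gives $s=O(L)$ and $n/\ell\le L$. Hence $\ell^{k-1}=\Omega(N/L)$, and so $\ell\ge L^2$.

Set $m=10k$ and $r=\ceil{L^{1/m}}$, so that $\ell r^m\ge n$ and $r\le\ell$. Simple trees are defined with this $r$, and Lemma~\ref{lem:tame} will always be applied with this $m$ and with $\eta=\eps/(10k)$. Put $\tau=2304r^4$ and $\gamma=\tau+4$. Since $r=\Theta(W^{1/10})$, we have
\begin{equation}\label{eq:slack}
r^4=o(\sqrt W),\qquad r^5=o(s),\qquad k\gamma W\le L.
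\end{equation}

A \emph{$j$-tube of width $w$} consists of a set $U$ of vertices, a set $I$ of $j$ colours and functions $f_i$ on $U$ for $i\in I$, with two properties.
\begin{itemize}
\item Each $f_i$ is a proper $\gamma$-grading of the edges of colour $i$ in $U$, with values in $[0,20\ell)$.
\item For all $i,i'\in I$, the difference $\floor{f_i/w}-\floor{f_{i'}/w}$ is constant on $U$.
\end{itemize}
Every set is a $0$-tube, and a subset of a tube is a tube. A \emph{box of side $u$} is a class of vertices of $U$ with the same vector $(\floor{f_i/u})_{i\in I}$. A \emph{cell} is a box of side $1$, and it spans no edge with a colour in $I$.

When $j\ge1$, fix $i_1\in I$ and write $g=\floor{f_{i_1}/w}$. The levels of $g$ are the boxes of side $w$, and $g(u)<g(v)$ implies $f_i(u)<f_i(v)$ for all $i\in I$. This gives the following.
\begin{quote}
$(*)$ If $g$ takes values within $\rho$ consecutive integers on $X\subseteq U$, then $X$ spans at most $k\gamma w\rho|X|$ edges $uv$ that have a colour in $I$ and satisfy $g(u)<g(v)$. In particular, every $X\subseteq U$ spans $O(r^4\ell|X|)$ such edges.
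\end{quote}

\subsubsection*{Step 1. Building a tube}
Put $N_0=N$ and $N_j=N(W/\ell)^{j-1}$ for $j\ge1$. Starting from $V(G)$, we construct a $j$-tube of width $W$ with $\Omega(N_j)$ vertices for each $j\le k-1$. Suppose that $U$ is such a tube with $j\le k-2$. Then $|U|=\Omega(s\ell)=\Omega(Cn)$, so Lemma~\ref{lem:tame} applies. Let $U'\subseteq U$ be the set that it provides.

\begin{claim}\label{cl:tame}
Some colour outside $I$ is tame on $U'$. If $k=2$, both colours are.
\end{claim}

\begin{proof}
If $j=0$, then $U'$ spans more than $k\eta|U'|^2$ edges, so some colour is tame. If moreover $k=2$, Observation~\ref{obs:rising}(ii) shows that the other colour has at least $\eps|U'|^2/5-r\ell|U'|>\eta|U'|^2$ edges in $U'$, so it is tame too.

Let $j\ge1$. Suppose that a box of side $W$ contains at least $\eta|U'|$ vertices of $U'$. Then some cell has size
\[
\Omega(N_j/W^j)=\Omega(s\ell^{k-j}/W)=\Omega(\ell^{k-j}).
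\]
This cell uses only $k-j\ge2$ colours, for which Corollary~\ref{cor:crude} requires only $O(L\ell^{k-j-1})$ vertices. As $L=o(\ell)$, some colour is universal, a contradiction.

So at most $\eta|U'|^2$ edges of $G[U']$ lie inside levels of $g$. By $(*)$, only $O(r^4\ell|U'|)=o(|U'|^2)$ of the other rising edges have a colour in $I$. By Observation~\ref{obs:rising}(i), more than $k\eta|U'|^2$ edges of $G[U']$ have a colour outside $I$. One of these colours is therefore tame.
\end{proof}

Let $i\notin I$ be a colour that is tame on $U'$.

\begin{claim}\label{cl:grade}
On some set of $\Omega(|U'|)$ vertices of $U'$, the edges of colour $i$ have a proper $\gamma$-grading $f_i$ with values in $[0,20\ell)$.
\end{claim}

\begin{proof}
If the simple tree missing in colour $i$ has at most $\ell$ vertices, use Lemma~\ref{lem:grading}. Otherwise use Lemma~\ref{lem:leaves}. It remains to rule out its alternative (b). So suppose that $Y\subseteq U'$ has size $\Omega(N_j/r)$ and that every $X\subseteq Y$ spans at most $\tau\ell|X|$ edges of colour $i$.

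Let $G'$ be $G[Y]$ with the edges of colour $i$ deleted, and let $L'=L+\ceil{4\tau\ell/\eps}=O(r^4\ell)$. Between disjoint sets $A,B$ of size at least $L'$ we have deleted at most $\tau\ell(|A|+|B|)\le\eps|A||B|/2$ edges. So $G'$ is $(\eps/2,L')$-pseudorandom. Note also that $L'\ge\max\{n/\ell,\gamma\}$. There are three cases, and in each we use $r^5=o(s)$.

If $j\ge1$, each difference $f_{i'}-f_{i_1}$ with $i'\in I$ takes at most $2W$ values on $Y$. So all of them are constant on a subset of $Y$ of size
\[
\Omega\big(N_j/(rW^{j-1})\big)=\Omega(s\ell^{k-j}/r).
\]
On this subset, $f_{i_1}$ is a $k\gamma$-grading of all the edges with a colour in $I$. Uncolour these edges. There remain $k-j-1\ge1$ colours in $G'$, for which Proposition~\ref{prop:crude} requires only $O(L'\ell^{k-j-1})=O(r^4\ell^{k-j})$ vertices. So some colour is universal, a contradiction.

If $j=0$ and $k\ge3$, then $|Y|=\Omega(s\ell^{k-1}/r)$ and $G'$ has $k-1\ge2$ colours. Corollary~\ref{cor:crude} requires only $O(L'\ell^{k-2})=O(r^4\ell^{k-1})$ vertices, so again we have a contradiction.

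If $j=0$ and $k=2$, then $G'$ is monochromatic, and it is tame by Claim~\ref{cl:tame}. Also $|Y|=\Omega(s\ell/r)$, so $|Y|\ge2L'$. Observation~\ref{obs:rising}(ii), with $D=G'$, gives $|Y|=O(r\ell)$, a contradiction.
\end{proof}

If $j=0$, the set in Claim~\ref{cl:grade} is the desired $1$-tube. If $j\ge1$, the difference $\floor{f_i/W}-g$ takes $O(\ell/W)$ values on it. Its most popular value gives a $(j+1)$-tube with $\Omega(N_{j+1})$ vertices.

We end with a $(k-1)$-tube $U$ of width $W$ such that
\[
|U|=\Omega(s\ell W^{k-2}).
\]
Call the colour outside $I$ blue. If $k=2$, blue is tame on $U$.

\subsubsection*{Step 2. Choosing the width}
A box may contain a large part of $U$. We remove this possibility by a stopping-time argument, which may make the tube narrower. For $w\in\{1,2,4,\dots,W\}$ put
\[
\omega(w)=w^{-1/2}+(w/W)^{1/2},
\]
so that $\sum_w\omega(w)<7$.

\begin{claim}\label{cl:blocks}
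For some such $w$ there are disjoint sets $B_1,\dots,B_t\subseteq U$ of size $L$, called \emph{blocks}, with the following properties. Their union $U^*$ is a tube of width $w$, and
\[
|U^*|=\Omega\big(\omega(w)\,s\ell w^{k-2}\big).
\]
Each block lies in one box of side $w$, and if $w>1$ then different blocks lie in different boxes.
\end{claim}

\begin{proof}
Call a box \emph{heavy} if it has at least $L$ vertices, and \emph{light} otherwise. There are $O(\ell/W)$ boxes of side $W$. So the light ones hold $O(L\ell/W)=O(\ell W^{k-1})=O(|U|/C)$ vertices, which is at most $|U|/2$.

For $w>1$ let $t_w$ be the number of heavy boxes of side $w$. Let $t_1$ be the sum of $\floor{|Q|/L}$ over all cells $Q$. Every vertex of a heavy box of side $W$ lies either in a heavy cell or, for some $w>1$, in a light box of side $w/2$ inside a heavy box of side $w$. Heavy cells hold at most $2Lt_1$ vertices, and a box of side $w$ contains at most $2^{k-1}$ boxes of side $w/2$. Hence $|U|/2\le2^{k-1}L\sum_wt_w$, and some $w$ has $Lt_w=\Omega(\omega(w)|U|)$.

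Choose $t_w$ blocks: one in each heavy box of side $w$ if $w>1$, and $\floor{|Q|/L}$ in each cell $Q$ if $w=1$. Each of the $k-2$ differences $\floor{f_i/w}-\floor{f_{i_1}/w}$ with $i\in I\setminus\{i_1\}$ is constant on each block and takes at most $2W/w$ values on $U$. Keep the blocks with the most popular vector of differences. They make up a proportion at least $(w/2W)^{k-2}$ of all the blocks.
\end{proof}

We shall use three consequences of the bound on $|U^*|$. They follow from $\omega(w)\ge w/W$, from $\omega(w)\ge W^{-1/2}$ together with \eqref{eq:slack}, and from $\omega(w)\ge w^{-1/2}$, respectively:
\begin{equation}\label{eq:size}
|U^*|=\Omega(C\ell w^{k-1}),\qquad r^4\ell=o(|U^*|),\qquad |U^*|=\Omega(Cn)\ \text{ if }k\ge3.
\end{equation}

From now on $g=\floor{f_{i_1}/w}$, and the blocks are numbered in non-decreasing order of $g$. A non-blue edge of $G[U^*]$ whose ends have the same value of $g$ lies inside a block. Indeed, if $w>1$ then each box contains at most one block, and if $w=1$ there is no such edge. Combining this with $(*)$, we obtain:
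\begin{quote}
$(**)$ If $g$ takes values within $\rho$ consecutive integers on $X\subseteq U^*$, then $X$ spans at most $(k\gamma w\rho+L)|X|$ non-blue edges that rise with respect to $g$.
\end{quote}

\subsubsection*{Step 3. The last colour}
There is a set $U'\subseteq U^*$ of size $\Omega(|U^*|)$ on which blue is tame. For $k=2$, take $U'=U^*$. For $k\ge3$, apply Lemma~\ref{lem:tame} to $U^*$, as \eqref{eq:size} allows. By $(**)$ and \eqref{eq:size}, the resulting set $U'$ spans only $O(r^4\ell|U'|)=o(|U'|^2)$ non-blue rising edges. By Observation~\ref{obs:rising}(i) it spans more than $\eta|U'|^2$ blue edges, so blue is tame on it. Let $S$ be a simple tree with no blue copy in $U'$. We obtain a contradiction by applying Lemma~\ref{lem:embed} to $G[U']$.

Let $K$ be the constant of that lemma and let $A=120(k+2)/\eps$. Since $|U'|=\Omega(Lt)$, there is a constant $0<\delta\le1$, independent of $C$, with $K\delta Lt\le|U'|/2$. For $v\in U'\cap B_\beta$ define
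\[
\pi(v)=A\gamma w\,g(v)+\delta L\beta,
\]
and set
\[
P=20A\gamma\ell+\delta Lt,\qquad b=AL,\qquad h=\Big\lceil\frac{\delta L}{2w^{k-1}}\Big\rceil.
\]
The first summand of $\pi$ is non-decreasing in $\beta$ and the second is strictly increasing. So an edge that rises with respect to $\pi$ also rises with respect to $g$, and on a compact set $X$ each summand varies by at most $|X|$.

Let $X$ be compact. The values of $g$ on $X$ lie within at most $|X|/(A\gamma w)+1$ consecutive integers. By $(**)$, \eqref{eq:slack} and $|X|\ge AL$, the number of non-blue rising edges in $X$ is at most
\[
\big(k|X|/A+k\gamma w+L\big)|X|\le(k+2)|X|^2/A=\eps|X|^2/120.
\]
Next, $X$ meets at most $|X|/(\delta L)+1\le2|X|/(\delta L)$ blocks, and each block meets at most $w^{k-1}$ cells. So some cell contains at least $h$ vertices of $X$. These span a blue tournament, which has a directed Hamilton path. Thus conditions (i) and (ii) of Lemma~\ref{lem:embed} hold.

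It remains to check the size condition. We have $|S|\le r\ell$, $\log|S|\le\log N\le L$ and $L^2\le\ell$. Hence
\[
bq\le AL(\ell/h+L+1)=O(\ell w^{k-1}),
\]
and by \eqref{eq:size},
\[
K(P+|S|+bq)\le K\delta Lt+O(r^4\ell)+O(\ell w^{k-1})\le\big(\tfrac12+o(1)+O(1/C)\big)|U'|\le|U'|.
\]
So $U'$ contains a blue copy of $S$. This contradiction proves Theorem~\ref{thm:pseudo}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By Lemma~\ref{lem:random} we may assume that $G$ is $(1/4,\sigma\log N)$-pseudorandom. Let $C'$ be the constant of Theorem~\ref{thm:pseudo}. Suppose that $N\ge C\Phi_k(T)$ and put $s=N/\ell^{k-1}$, so that $s\ge C(n/\ell+(\log\ell)^{1/k})$. Then
\[
\frac n\ell+(\log N)^{1/k}\le\frac n\ell+(k\log\ell)^{1/k}+(\log s)^{1/k}\le\frac{2s}C+(\log s)^{1/k}.
\]
As $s\ge C$, the right-hand side is at most $s/C'$ when $C$ is large. So Theorem~\ref{thm:pseudo} applies.
\end{proof}

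\subsection{Lower bounds}

For completeness we give the constructions, which follow \cite{BKS,BLSt}. Let $T$ have $n$ vertices and $\ell(T)=\ell$. Suppose that the vertices of a digraph carry labels in $[\ell-1]^j$, and that an edge receives colour $i\le j$ only if the $i$th coordinate strictly increases along it. Then none of these $j$ colours contains a directed path on $\ell$ vertices, so none contains $T$. We also use the fact that $[a]^j$ has an antichain of size at least $a^{j-1}/j$, namely the vectors with the most popular coordinate sum.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:ramsey}]
Take a class of $n-1$ vertices for each vector of $[\ell-1]^{k-1}$, and form a transitive tournament in which the classes appear in lexicographic order. Give the edges inside classes colour $k$, and colour every other edge by a coordinate that increases along it. There is no monochromatic $T$, so $\overrightarrow r(T,k)>(n-1)(\ell-1)^{k-1}$.

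If we use only the vectors of an antichain, then between two classes some coordinate increases in each direction. The same rule then colours the complete directed graph. So $\overleftrightarrow r(T,k)>(n-1)(\ell-1)^{k-2}/(k-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Every tournament is a subgraph of a complete directed graph, so the last construction accounts for the term $n\ell^{k-2}$. When $\ell$ is bounded, this term is $\Omega_k(\Phi_k(T))$. So let $\ell$ be large, and put
\[
w=\floor{(\tfrac14\log\ell)^{1/k}},\qquad a=\floor{(\ell-1)/w}.
\]
Let $G$ be a tournament on at most $w^ka^{k-1}/(2k)=\Theta_k(\ell^{k-1}(\log\ell)^{1/k})$ vertices. Any $2^{w^k}\le\ell^{1/4}$ vertices of $G$ include $w^k$ that span a transitive tournament. So $V(G)$ can be partitioned into transitive sets of size $w^k$ and at most $\ell^{1/4}$ single vertices. There are at most $a^{k-1}/k$ parts, so we may assign to them distinct vectors $y$ of an antichain in $[a]^k$.

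Inside each part, assign distinct vectors $z\in[w]^k$ to the vertices so that edges follow the lexicographic order. Label a vertex by $(w(y_i-1)+z_i)_{i\le k}\in[\ell-1]^k$. Along every edge some coordinate strictly increases, and colouring by such a coordinate avoids a monochromatic $T$.
\end{proof}

\section{Concluding remarks and open problems}

We have determined the threshold for $G\to_kT$ in the random tournament only up to a factor depending on $k$. It would be interesting to know whether, for two colours and the directed path on $n$ vertices, the threshold is $(c+o(1))n\sqrt{\log n}$ for some constant $c$.

Our upper bounds allow a different tree in each colour, provided that all of them belong to the same family $\cT(n,\ell)$. For two colours, \cite{BHLS} also treats trees of very different orders. We have not determined the threshold when each of the $k$ colours has its own parameters $n_i$ and $\ell_i$.

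Lemma~\ref{lem:grading} shows that a digraph $D$ which misses a directed tree $S$ has an independent set of size at least $|D|/(36|S|)$. Burr's conjecture predicts more, namely that $D$ has chromatic number $O(|S|)$, and the bound of \cite{FLC} is $O(|S|\log|S|)$. It is natural to ask whether the equilibrium in the proof of Lemma~\ref{lem:grading} can be rounded without discarding any vertices.

\end{document}
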